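# Cofiltered limits of pro-objects by a single recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaksen showed that a cofiltered diagram of pro-objects can, after a cofinal change of index, be replaced by a functor on a product of two cofinite directed sets, and that this functor is the limit of the diagram. His proof uses Deligne's reindexing theorem and two nested inductions. We give a proof by one recursion that works directly with arbitrary cofiltered index categories. Each step uses only the fact that finitely many equations in a filtered colimit of sets hold at some stage. Deligne's theorem is no longer an input: it follows from the one-object case.

## 1. Statements and earlier work

Let $\mathcal C$ be a locally small category. It need not be small or have any limits or colimits. A *pro-object* is a functor $X:J\to\mathcal C$ with $J$ small and cofiltered. Its *terms* are the objects $X_j$.

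We use the terminology of Isaksen [I].

- A small category is *cofinite* if all its endomorphisms are identities and each object is the source of only finitely many arrows.
- A directed set is a category with an arrow $s\to t$ when $s\ge t$.
- A functor $p:A\to B$ is *cofinal* if every comma category $p\downarrow b$ is cofiltered.
- A *level representation* of a diagram $X:A\to\operatorname{pro}\mathcal C$ is a functor $Y:A\times I\to\mathcal C$, with $I$ small and cofiltered, together with isomorphisms $X^a\cong Y^a:=Y(a,-)$ natural in $a$.

We prove the following results. Theorem B is the main theorem of [I], and most of the work lies in Theorem A.

**Theorem A** ([I, Theorem 3.3]). *If $A$ is cofinite, every diagram $X:A\to\operatorname{pro}\mathcal C$ has a level representation $Y:A\times I\to\mathcal C$ with $I$ a cofinite directed set. If $A$ is skeletal, the terms of $Y^a$ can be chosen among the terms of $X^a$.*

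**Theorem B** ([I, Theorem 4.1], with the construction preceding it). *Let $X:B\to\operatorname{pro}\mathcal C$ be a small cofiltered diagram.*

1. *There are a cofinite directed set $A$ and a cofinal functor $p:A\to B$.*
2. *For every such $p$, the diagram $Xp$ has a level representation $Y:A\times I\to\mathcal C$ with $I$ a cofinite directed set.*
3. *Every level representation $Y$ of $Xp$, viewed as one pro-object indexed by $A\times I$, is a limit of $X$ in $\operatorname{pro}\mathcal C$.*

**Theorem C** ([I, Theorem 6.1]). *Cofiltered limits commute with finite colimits in $\operatorname{pro}\mathcal C$. Precisely, let $B$ be small and cofiltered, let $K$ be finite, and let $X:B\times K\to\operatorname{pro}\mathcal C$. If $Z^b=\operatorname{colim}_kX^{b,k}$ exists for every $b$, then the canonical cocone exhibits $\lim_bZ^b$ as $\operatorname{colim}_k\lim_bX^{b,k}$.*

### Known proofs

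For finite $A$, level representations are classical; see [AM, Appendix 3.3] and [SGA4, I.8.8.5]. Henry [H] determines when the comparison $\operatorname{pro}(\mathcal C^A)\to(\operatorname{pro}\mathcal C)^A$ is an equivalence for all $\mathcal C$. This forces $A$ to be essentially finite, so it does not cover Theorem A.

The only proof of Theorems A and B in full that I know is Isaksen's. It has three stages.

1. Deligne's theorem [SGA4, I.8.1.6], which is statement B(1), is applied to $B$ and to the index category of each pro-object. This is a separate theorem with a delicate proof: Barnea and Schlank [BS] found and corrected an error in the proof in [EH, 2.1.6].
2. Monotone cofinal functions into the new index sets are built by an induction over $I$ inside an induction over $A$. Each value must meet four kinds of conditions.
3. The limit is identified by a direct calculation.

The mere existence of cofiltered limits has a short classical proof, which also leads to Theorem C; see [KS, §6.1] and [I, Remark 4.2]. That proof gives neither a level representation nor the description in Theorem B.

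### What is new

The contribution is the proof in Section 3, which replaces the first two stages by one recursion.

The simplification is that we construct no functors into the given index categories. The terms of $Y^a$ are terms of $X^a$, but the maps between them may be any suitable maps of $\mathcal C$. There is then no monotonicity condition, and no reason to replace the index categories by posets. Every requirement becomes an equation of the same form $gx=y$, and one application of Lemma 1 below carries out the whole step. Deligne's theorem follows by applying the result to an identity functor.

Induction over cofinite categories and indexing by finite subsets are standard devices [EH, MS, I]. The final calculation for B(3) is Isaksen's, and the deduction of Theorem C is the usual argument with representable functors. Both are included for completeness.

Besides the Yoneda lemma and the computation of limits and colimits one variable at a time, we use two textbook facts, both only in Section 4:

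- Filtered colimits of sets commute with finite limits [ML, IX.2].
- Restriction along a cofinal $p:A\to B$ does not change limits of functors on $B$, or colimits of functors on $B^{\mathrm{op}}$ [ML, IX.3].

## 2. Maps out of a pro-object

Write $[X,W]$ for the set of maps in $\operatorname{pro}\mathcal C$, and regard each $c\in\mathcal C$ as a constant pro-object. By definition,

$$[X,W]=\lim_i\,[X,W_i],\qquad [X,c]=\operatorname*{colim}_j\,\mathcal C(X_j,c).\tag{1}$$

Let $\pi_j:X\to X_j$ be the class of the identity of $X_j$. The class of $g:X_j\to c$ is then $g\pi_j$, and $X_\alpha\pi_k=\pi_l$ for each arrow $\alpha:k\to l$ of the index category. We record three immediate consequences of (1).

**(a)** Every map $X\to c$ has the form $g\pi_j$.

**(b)** If $g,h:X_j\to c$ satisfy $g\pi_j=h\pi_j$, then $gX_\alpha=hX_\alpha$ for some $\alpha:k\to j$.

**(c)** A map $X\to X'$ is an isomorphism if $[X',c]\to[X,c]$ is bijective for every $c\in\mathcal C$.

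Statements (a) and (b) describe a filtered colimit of sets. For (c), the first formula in (1) gives bijectivity for every target $W$, and the Yoneda lemma applies.

**Lemma 1.** *Let $F$ be a finite set of maps from a pro-object $X$ to objects of $\mathcal C$. Suppose given finitely many true equations $gx=y$, with $x,y\in F$ and $g$ in $\mathcal C$. Then there are an index $j$ and, for each $x\in F$, a map $\bar x$ in $\mathcal C$ with $\bar x\pi_j=x$, such that $g\bar x=\bar y$ for each given equation.*

*Proof.* By (a) and cofilteredness, all members of $F$ have representatives at a common index. By (b), we can make any one of the equations hold by precomposing all the representatives with a suitable $X_\alpha$. This preserves the equations that already hold. ∎

The lemma gives one representative for each *map* in $F$. If a map occurs under two names, both names get the same representative. We use this in the injectivity argument below.

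## 3. Proof of Theorem A

We may assume that $A$ is skeletal, since a level representation on a skeleton extends to $A$ along the equivalence.

Let $J_a$ be the index category of $X^a$. Choose an infinite set containing the arrows of all the $J_a$. Let $I$ be the set of its finite subsets, with an arrow $s\to t$ when $s\supseteq t$. This is a cofinite directed set.

Put $D=A\times I$, and regard $X$ as a functor on $D$ through the projection to $A$. Define the *rank* of $d\in D$ to be the number of objects that receive an arrow from $d$. Since $D$ is cofinite and skeletal, a non-identity arrow $d\to e$ admits no arrow back. Thus every non-identity arrow strictly lowers rank.

**Construction.** By recursion on rank, we define a functor $Y:D\to\mathcal C$ and a natural transformation $\eta:X\to Y$ whose components are projections.

Let $d=(a,s)$, and suppose that $Y$ and $\eta$ are defined on the full subcategory of objects of smaller rank. For each non-identity arrow $u:d\to e$, put

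$$x_u=\eta_e\,X(u):X^a\to Y(e).$$

The following finitely many equations hold between maps out of $X^a$:

$$Y(v)\,x_u=x_{vu}\qquad\text{for non-identity arrows }d\xrightarrow{u}e\xrightarrow{v}e',\tag{2}$$

$$X^a_\alpha\,\pi_k=\pi_l\qquad\text{for arrows }\alpha:k\to l\text{ of }J_a\text{ that belong to }s.\tag{3}$$

Here (2) follows from the naturality of $\eta$ in smaller rank. Apply Lemma 1 to these equations, with $F$ consisting of all the $x_u$ and all the projections occurring in (3). With the resulting index $j$ and representatives, set

$$Y(d)=X^a_j,\qquad \eta_d=\pi_j,\qquad Y(u)=\overline{x_u},\qquad Y(\mathrm{id}_d)=\mathrm{id}.$$

Equations (2) become $Y(v)Y(u)=Y(vu)$, which is functoriality. The equation $\overline{x_u}\pi_j=x_u$ reads $Y(u)\eta_d=\eta_eX(u)$, which is naturality. This completes the recursion.

**Verification.** By (1), the components $\eta_{(a,s)}$ define maps $X^a\to Y^a$, natural in $a$. By (c), it remains to show that for each $c\in\mathcal C$ the map

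$$\operatorname*{colim}_{t\in I}\,\mathcal C(Y(a,t),c)\longrightarrow[X^a,c],\qquad g\longmapsto g\,\eta_{(a,t)},$$

is bijective.

*It is surjective.* By (a), an element of the target has the form $g\pi_k$. Take $s=\{\mathrm{id}_k\}$. Then $\pi_k\in F$ at step $(a,s)$, so $g\pi_k=(g\overline{\pi_k})\,\eta_{(a,s)}$.

*It is injective.* Represent two elements with the same image by $g,h:Y(a,t)\to c$, for a common $t$. By construction, $Y(a,t)=X^a_l$ and $\eta_{(a,t)}=\pi_l$ for some $l$. Hence $g\pi_l=h\pi_l$, and (b) gives $\alpha:k\to l$ with $gX^a_\alpha=hX^a_\alpha$.

Choose $s\supsetneq t$ containing $\alpha$, and let $u:(a,s)\to(a,t)$ be the arrow over $\mathrm{id}_a$. Then $x_u=\pi_l$. So at step $(a,s)$, equation (3) gives

$$Y(u)=\overline{\pi_l}=X^a_\alpha\,\overline{\pi_k}.$$

Therefore $gY(u)=hY(u)$, and $g$ and $h$ agree in the colimit. ∎

## 4. Proofs of Theorems B and C

**Proof of Theorem B.** (1) The identity functor of $B$ is an object of $\operatorname{pro}B$. Apply Theorem A to the diagram consisting of this one object. We obtain a cofinite directed set $A$ and a functor $p:A\to B$ isomorphic to $\mathrm{id}_B$ in $\operatorname{pro}B$.

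Every $g:b'\to b$ satisfies $g\pi_{b'}=\pi_b$. Hence

$$\operatorname*{colim}_a B(p(a),b)\cong[\mathrm{id}_B,b]=\{\pi_b\}.$$

This says that the poset $p\downarrow b$ is nonempty and that any two of its elements have a common refinement. So $p$ is cofinal.

(2) This is Theorem A applied to $Xp$.

(3) Naturally in the pro-object $W$,

$$[W,Y]=\lim_a\lim_s\,[W,Y(a,s)]=\lim_a\,[W,Y^a]\cong\lim_a\,[W,X^{p(a)}]\cong\lim_b\,[W,X^b].$$

Thus $Y$ is a limit of $X$. ∎

**Proof of Theorem C.** In Theorem B, the limit projection $Y\to Y^a$ has components $\pi_{(a,s)}$. Also

$$[Y,c]=\operatorname*{colim}_a\operatorname*{colim}_s\,\mathcal C(Y(a,s),c)=\operatorname*{colim}_a\,[Y^a,c].$$

So for any small cofiltered diagram $(V^b)$ of pro-objects, the limit projections induce a bijection

$$\operatorname*{colim}_b\,[V^b,c]\cong[\lim_bV^b,c].\tag{4}$$

Put $L=\lim_bZ^b$ and $L^k=\lim_bX^{b,k}$. Using (4) twice, we get

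$$[L,c]\cong\operatorname*{colim}_b\lim_k\,[X^{b,k},c]\cong\lim_k\operatorname*{colim}_b\,[X^{b,k},c]\cong\lim_k\,[L^k,c].$$

This bijection is restriction along the canonical cocone $L^k\to L$. Taking the limit over the terms $c=W_i$ of a pro-object $W$ gives $[L,W]\cong\lim_k[L^k,W]$, as required. ∎

The closure theorem [I, Theorem 5.1] also follows. If the terms of every $X^b$ lie in a given class of objects, then so do the terms of the limit $Y$, by the last sentence of Theorem A. Conversely, by (1), every pro-object is the cofiltered limit of its terms.

## 5. A complement

The proofs above are complete without this section. Isaksen's construction has one further feature, which is not part of his statements: each $Y^a$ is a cofinal reindexing of $X^a$. This can be recovered from Theorem A by changing the category.

**Proposition.** *In Theorem A with $A$ skeletal, one can arrange that $Y^a=X^af^a$ for cofinal functors $f^a:I\to J_a$.*

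*Proof.* Form a category $E$ from the disjoint union of the $J_a$ as follows. For $a\ne b$, add an arrow $(a,j)\to(b,k)$ for each pair

$$(\phi:a\to b,\quad g:X^a_j\to X^b_k)\qquad\text{with}\qquad g\pi_j=\pi_kX(\phi).$$

Composites involving new arrows are formed componentwise, reading $\alpha\in J_a$ as $(\mathrm{id}_a,X^a_\alpha)$. This is well defined because no path in $A$ leaves an object and returns to it. Each inclusion $T^a:J_a\to E$ is full, and there is an evident functor $U:E\to\mathcal C$ with $UT^a=X^a$.

The projection $E\to A$ induces bijections $[T^a,(b,k)]\cong A(a,b)$. For $a=b$ both sides are singletons, and for $a\ne b$ this follows from (a) and (b). Hence $[T^a,T^b]\cong A(a,b)$, compatibly with composition. The $T^a$ therefore form a diagram $T:A\to\operatorname{pro}E$, and $U$ carries it to $X$.

Apply Theorem A to $T$, obtaining $f:A\times I\to E$. The terms of $f^a$ lie in the full subcategory $J_a$, and $f^a\cong\mathrm{id}_{J_a}$ in $\operatorname{pro}J_a$. So $f^a$ is cofinal, as in the proof of B(1). Take $Y=Uf$. ∎

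## References

[AM] M. Artin and B. Mazur, *Etale Homotopy*, Lecture Notes in Math. 100, Springer, 1969.

[BS] I. Barnea and T. M. Schlank, *A new model for pro-categories*, arXiv:1406.6229.

[EH] D. A. Edwards and H. M. Hastings, *Čech and Steenrod Homotopy Theories with Applications to Geometric Topology*, Lecture Notes in Math. 542, Springer, 1976.

[H] S. Henry, *When does $\operatorname{Ind}_\kappa(C^I)\simeq\operatorname{Ind}_\kappa(C)^I$?*, arXiv:2307.06664.

[I] D. C. Isaksen, *Calculating limits and colimits in pro-categories*, arXiv:math/0106094. Numbering follows the version of June 2001.

[KS] M. Kashiwara and P. Schapira, *Categories and Sheaves*, Springer, 2006.

[ML] S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.

[MS] S. Mardešić and J. Segal, *Shape Theory*, North-Holland, 1982.

[SGA4] A. Grothendieck and J.-L. Verdier, *Préfaisceaux*, Exposé I in *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, Springer, 1972.
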